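# BPS branes determine their periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a converse to Π-stability. On any projective Calabi–Yau threefold, at large but finite volume, the bare set of stable branes determines the central charge and every grade, up to the unavoidable action of $GL^+(2,\mathbb R)$. Any other change of the periods, of size $\epsilon$, destabilizes a brane of mass $O(1/\epsilon)$.

## 1. Introduction

Type II string theory on a Calabi–Yau threefold has a spectrum of BPS D-branes which varies with the Kähler moduli. At infinite volume it is governed by $\mu$-stability of bundles. Douglas, Fiol and Römelsberger [1] proposed that at finite volume the slope is replaced by the grade, the phase of the exact central charge. This is Π-stability. Its formulation in the derived category [2,3] led to Bridgeland's definition of a stability condition [4].

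Much of the proposal is now established. Li [5] constructed stability conditions on every smooth projective variety, and their moduli spaces, distance estimates and support property were worked out in [6,7,8]. The large volume central charges are realized on all Calabi–Yau threefolds [9], Gieseker stability is recovered in the limit [10], and the Gepner point of the quintic has been constructed [11,12].

These results all go from periods to spectra. They leave open how much of the periods is needed. The slope is blind to the overall volume and the $B$-field, and in field theory the spectrum is often constant on open chambers. One might therefore hope that a coarser criterion selects the same branes.

We show that near large volume none does. Knowing only which objects are stable, with no grades or masses attached, one recovers the whole stability condition. In particular, every nonzero world-sheet instanton correction changes the spectrum.

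The closest earlier results known to us concern K3 surfaces and start from numerical data: the central charge and the phases of spherical objects [13], or their masses [14]. The periods alone do not fix the spectrum, since a general quintic has infinitely many stability conditions with the same central charge [15]. Our method is to bind a given brane to D2–D0 branes of nearly equal grade. Such bound states are familiar as halos [16,17]. Here they serve to measure central charges.

## 2. The statement

Let $X$ be a smooth complex projective threefold with trivial canonical bundle. Fix a very ample line bundle $\mathcal O(1)$, of class $H$. A brane is an object of $D^b(X)$, and its charge lies in the numerical Grothendieck group $N(X)$, on which we fix a norm.

A stability condition $\sigma=(Z,\mathcal P)$ consists of a homomorphism $Z:N(X)\to\mathbb C$ and categories $\mathcal P(\theta)$ of semistable objects of grade $\varphi=\theta$, on which $Z$ has argument $\pi\theta$ [4]. One requires that $\mathcal P(\theta+1)=\mathcal P(\theta)[1]$, that there be no maps from higher to lower grade, and that every object have a Harder–Narasimhan (HN) filtration. We also require the support property [18]: $\|E\|\le \mathrm{const}\,|Z(E)|$ for semistable $E$.

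We write $\varphi^\pm(E)$ for the extreme grades in the HN filtration, and $\mathcal P(I)$ for the objects with all grades in an interval $I$. Each $\mathcal P(\alpha,\alpha+1]$ is the heart of a t-structure. The stable objects are the simple objects of the $\mathcal P(\theta)$, and their mass is $|Z|$. For semistable $E$ and $F$, Serre duality gives

$$\mathrm{Ext}^k(E,F)\neq0\quad\Longrightarrow\quad 0\le k+\varphi(F)-\varphi(E)\le3. \tag{2.1}$$

The distance $d(\sigma,\tau)$ is the supremum, over nonzero objects, of the differences between their values of $\varphi^\pm$. The universal cover $\widetilde{GL}{}^+(2,\mathbb R)$ acts by transforming $Z$ linearly and relabelling the grades. It does not change which objects are stable.

Our one hypothesis is that a unit shift of the $B$-field moves grades by less than one:

$$\delta:=d(\sigma,\sigma\otimes\mathcal O(1))<1. \tag{2.2}$$

**Theorem 1.** *Let $\sigma$ satisfy (2.2).*

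*(a) Let $\tau$ be any stability condition on $X$ for which every $\sigma$-stable object is semistable. Then $\tau$ lies in the $\widetilde{GL}{}^+(2,\mathbb R)$-orbit of $\sigma$.*

*(b) There are a neighbourhood of $\sigma$ and a constant $\kappa$ with the following property. If $\tau$ lies in this neighbourhood, and every $\sigma$-stable object of mass at most $M$ is $\tau$-semistable, then $\|gZ_\tau-Z\|\le\kappa/M$ for some $g\in GL^+(2,\mathbb R)$.*

In (a) nothing else is assumed about $\tau$, which may lie in another component of the space of stability conditions. Only an inclusion of spectra is assumed, so the spectrum of $\sigma$ is also maximal: one cannot gain branes without losing others.

To apply this to Π-stability, write the exact central charge at $t=B+iJ\in NS(X)_{\mathbb C}$ as

$$Z_t(E)=-\int_X e^{-t}\,(1+\Gamma_2+\Gamma_3)\,\mathrm{ch}(E)+I_t(E). \tag{2.3}$$

Here $\Gamma_2$ and $\Gamma_3$ are the perturbative corrections, constant multiples of $c_2(X)$ and of the point class. The term $I_t$ is the instanton sum. Choose a Euclidean norm on $NS(X)_{\mathbb R}$ and consider the cones

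$$U=\{\,t=iaH+u:\ a>a_0,\ \ \mathrm{Im}\,u\perp H,\ \ \|u\|<ca\,\}.$$

We assume that on some such cone $I_t$ is holomorphic and tends uniformly to zero as $a\to\infty$. This holds whenever the instanton sum converges, as it does when the periods come from a mirror family.

**Theorem 2.** *For $a_0$ large and $c$ small, $Z_t$ is the central charge of a holomorphic family of stability conditions $\sigma_t$ on $U$, each satisfying (2.2). For $t\neq t'$ in $U$, some $\sigma_t$-stable brane is not $\sigma_{t'}$-semistable.*

The first sentence is a deformation of the results of [5–8], close in content to [9]. We prove it in section 3. Theorem 1 is the main result and occupies sections 4–7. The second sentence of Theorem 2 is deduced in section 8.

## 3. The large volume limit

Embed $X$ in $\mathbb P^n$ by $\mathcal O(1)$, with normal bundle $\mathcal N$. For complex $s$ with $\mathrm{Im}\,s$ large, there is a continuous family of stability conditions $\rho_s$ on $X$ [5,6] with

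$$Z^0_s(E)=-\int_Xe^{-sH}\,\mathrm{td}(\mathcal N)^{-1}\,\mathrm{ch}(E).$$

They have the support property on all of $N(X)$ [8, Corollary B]. By [7, Theorem 2.4 and the remark after its proof], together with the definition of $\rho_s$ given there,

$$\rho_s\otimes\mathcal O(1)=\rho_{s+1},\qquad d(\rho_s,\rho_{s'})\le\frac n\pi\,\mathrm{dist}_{\rm hyp}(s,s'). \tag{3.1}$$

To reach (2.3) we need a support constant which is uniform in the volume.

First, any fixed line bundle $L$ moves $\rho_{ia}$-grades by $O(1/a)$. To see this, resolve $L$ by sums of powers of $\mathcal O(1)$ and keep the first four terms. Since $\mathrm{Ext}^4$ vanishes, $L$ is a direct summand of this complex. Tensoring with $E$ and using (3.1) gives $\varphi^-(E\otimes L)\ge\varphi^-(E)-O(1/a)$. The dual of a resolution of $L^{-1}$ gives the corresponding bound on $\varphi^+$.

Now fix line bundles whose classes form a basis of $NS(X)_{\mathbb R}$. It follows that any $L$ in the group they generate moves grades by $O(\|c_1(L)\|/a)$.

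We claim that for large $a$, and all $\rho_{ia}$-semistable $E$,

$$\nu(E):=\sum_k a^{3-k}\|\mathrm{ch}_k(E)\|\le\mathrm{const}\,|Z^0_{ia}(E)|, \tag{3.2}$$

with classes taken modulo numerical equivalence.

Suppose not. Then there are $a_m\to\infty$ and semistable $E_m$ with $Z^0_{ia_m}(E_m)/\nu(E_m)\to0$. Passing to a subsequence, $\sum_k a_m^{3-k}\mathrm{ch}_k(E_m)/\nu(E_m)$ tends to a nonzero class $v=\sum v_k$, and $e^{i\pi\varphi(E_m)}$ tends to some $\zeta$. Put

$$p(w)=-\zeta^{-1}\int_X e^{w}v,\qquad\text{so that}\qquad p(-iH)=0.$$

Let $x$ be a small real class and let $s$ be near $i$. Choose $L_m$ with $c_1(L_m)/a_m\to x$. All $\rho_{a_ms}$-grades of $E_m\otimes L_m$ lie within $1/4$ of $\varphi(E_m)$. Taking the limit of its normalized central charge, we find that $p(x-sH)$ lies in the closed sector $|\arg|\le\pi/4$.

By the open mapping theorem, $p(-sH)$ vanishes identically. The derivative of $p(x-sH)$ at $x=0$, in any real direction, then lies both in the sector and in its negative, so it vanishes too. Thus

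$$\int e^{-sH}v=0,\qquad\int x\,e^{-sH}v=0$$

for all $s$ and $x$. The second equation gives $v_0=0$, then $v_1=0$ by the Hodge index theorem, and $v_2=0$. The first gives $v_3=0$. This contradiction proves (3.2).

For $t=iaH+u\in U$ and $\rho_{ia}$-semistable $E$, we now have

$$|Z_t(E)-Z^0_{ia}(E)|\le\mathrm{const}\,(c+a^{-1}+\|I_t\|)\,|Z^0_{ia}(E)|.$$

Choose $c$ and $a_0$ so that the coefficient is less than $\sin(\pi/10)$. Bridgeland's deformation theorem [4, Theorem 7.1], which under the support property applies to any distance below $1/8$, gives $\sigma_t$ with central charge $Z_t$ and $d(\sigma_t,\rho_{ia})<1/10$.

Stability conditions with equal central charge and distance less than one coincide [4, Lemma 6.4]. Hence $\sigma_t$ is continuous in $t$, and therefore holomorphic. Finally,

$$d(\sigma_t,\sigma_t\otimes\mathcal O(1))\le\frac15+\frac n{\pi a}<1.$$

## 4. D2-branes and homological algebra

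From now on $\sigma$ is any stability condition satisfying (2.2).

A *test curve* is a smooth intersection $i:C\hookrightarrow X$ of two members of $|\mathcal O(1)|$. It is connected, of genus $g_C=1+H^3\ge2$. By Bertini's theorem, the test curves through any given point sweep out a set containing a dense open subset of $X$. Any two points are therefore joined by a chain of two test curves.

We call the objects $i_*F$, with $F\in D^b(C)$, *probes*, and usually omit $i_*$. Their charges span a plane in $N(X)_{\mathbb R}$ which does not depend on $C$.

The Koszul resolution $0\to\mathcal O(-2)\to\mathcal O(-1)^{2}\to I_C\to0$ and (2.2) give

$$\varphi^-(I_C\otimes E)\ge\varphi^-(E)-\delta,\qquad\varphi^-(\mathcal O_C\otimes E)\ge\varphi^-(E). \tag{4.1}$$

We use two known results, following Li's restriction argument [5].

* The second inequality in (4.1) implies that $Z\circ i_*$ and the categories $\{F:i_*F\in\mathcal P(\theta)\}$ form a stability condition on $C$ (Polishchuk [19, Corollary 2.2.2]).
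* On a curve of positive genus, every numerical stability condition lies in the $\widetilde{GL}{}^+(2,\mathbb R)$-orbit of slope stability (Macrì [20, Theorem 2.7]).

The group action preserves the condition $\delta<1$, and changes masses by bounded factors. We may therefore normalize $\sigma$ so that

$$Z(i_*F)=-\deg F+i\,\mathrm{rk}\,F,\qquad\varphi(\mathcal O_x)=1. \tag{4.2}$$

Chains of test curves show that this holds for all $C$ and $x$ at once. A semistable bundle of slope $\mu$ on $C$ then has the grade $\theta\in(0,1)$ with $\mu=-\cot\pi\theta$.

We also need to know the subobjects of a probe.

**Lemma 1.** *Let $\mathcal A=\mathcal P(\alpha,\alpha+1]$, and let $i_*F\in\mathcal A$. A subobject $K\subset i_*F$ with $\varphi^-(K)>\alpha+\delta$ is the pushforward of a subobject of $F$.*

*Proof.* Take cohomology objects with respect to $\mathcal A$ and to the induced heart on $C$. The functor $i_*$ is exact for these hearts and kills no nonzero object.

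By (4.1), $i^*K$ has no cohomology in positive degrees. Put $K'=H^0(i^*K)$. By adjunction, the inclusion factors as $K\to i_*K'\to i_*F$, with the second map coming from $C$. So the first map is injective.

Its cokernel embeds in $H^1(I_C\otimes K)$. This vanishes, because $\varphi^-(I_C\otimes K)>\alpha$. ∎

Apply this to a subobject of the same grade $\theta$ as $F$, choosing $\theta-1<\alpha<\theta-\delta$. We find that points, and stable bundles on test curves, are $\sigma$-stable on $X$. These and their shifts are the *stable probes*.

## 5. Marginal stability and bound states

The next lemma says that a brane which interacts with a probe of slightly lower grade forms a stable bound state with part of it.

**Lemma 2.** *Let $E$ be stable of grade $\theta$. There are $\eta,\kappa>0$ with the following property. Suppose $F$ is a semistable probe on $C$, of grade $\theta-\Delta$ with $0<\Delta<\eta$, and $\mathrm{Ext}^1(E,F)\ne0$. Then there are a stable object $G$ and a triangle of nonzero maps*

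$$K\to G\to E$$

*such that:*

1. *$\theta-\Delta<\varphi(G)<\theta$;*
2. *$K$ is a probe on $C$ with all grades in $[\theta-\kappa\Delta,\theta-\Delta]$;*
3. *some stable probe $F'$ with grade in this interval has a nonzero map to $G$;*
4. *the masses of $G$ and $F'$ are at most $\kappa(|Z(E)|+|Z(F)|)$.*

*The corresponding statement holds, with arrows reversed and grades reflected about $\theta$, when $F$ has grade $\theta+\Delta$ and $\mathrm{Ext}^1(F,E)\neq0$.*

*Proof.* Work in $\mathcal A=\mathcal P(\alpha,\alpha+1]$ with $\theta-1<\alpha<\theta-\delta$. The function $y=\mathrm{Im}(e^{-i\pi\alpha}Z)$ is additive and nonnegative on $\mathcal A$. It is comparable to the mass for semistable objects of grade near $\theta$.

Semistable subobjects of $E$ with grade near $\theta$ thus have bounded mass, and by the support property they have finitely many charges. So there is an $\eta>0$ such that every proper nonzero subobject $B\subset E$ has $\varphi^+(B)\le\theta-\eta$. We shrink $\eta$ further when needed.

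Take a nonsplit extension $0\to F\to\tilde G\to E\to0$, and let $G\subset\tilde G$ be a stable subobject of maximal grade. Then $\varphi(G)>\theta-\Delta$, so $G$ does not map into $F$. Its image in $E$ is a nonzero quotient of $G$, so has all grades above $\theta-\eta$. The image is therefore all of $E$.

The kernel $K=G\cap F$ is nonzero because the extension does not split. Since $K\subset F$, we have $\varphi^+(K)\le\theta-\Delta$, and hence $\varphi(G)<\theta$.

Let $L$ be the last HN factor of $K$, of grade $\lambda$. Then $G$ has a quotient which is an extension of $E$ by $L$. The central charge of this quotient has phase at least $\varphi(G)>\theta-\Delta$, so

$$|Z(L)|\sin\pi(\theta-\Delta-\lambda)<|Z(E)|\sin\pi\Delta.$$

The support property bounds $|Z(L)|$ from below, and $0\le\theta-\Delta-\lambda<\theta-\alpha<1$. It follows that $\lambda\ge\theta-\kappa\Delta$. For small $\eta$, Lemma 1 now shows that $K$ is a probe.

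Take for $F'$ a stable subobject of $K$ of maximal grade. The mass bounds follow from $y(F')\le y(G)\le y(E)+y(F)$.

For the last statement, apply what we have proved to the dual stability condition, obtained from $R\mathcal Hom(-,\mathcal O_X)$ by reversing grades. Duality preserves both (2.2) and the class of probes. ∎

Say that $E$ *binds from below* if, on some test curve, there are probes as in the first case of Lemma 2 with $\Delta$ arbitrarily small. Define *binding from above* using the second case.

**Lemma 3.** *Let $E$ be stable of grade $\theta$. If $0<\theta<1$, or if $\theta=1$ and $E$ is supported on all of $X$, then $E$ binds from at least one side.*

*Proof.* Choose a test curve meeting the support of $E$. A complex on a curve is the sum of its shifted cohomology sheaves, so $i^*E$ has a nonzero summand $Y[j]$ with $Y$ a sheaf. By adjunction,

$$\mathrm{Ext}^{k-j}_C(Y,F)\subset\mathrm{Ext}^k_X(E,F). \tag{5.1}$$

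We look for a single $k$ for which the left side is nonzero on semistable probes approaching $\theta$ from both sides. Suppose first that $\theta<1$, and put $\mu_0=-\cot\pi\theta$.

If $Y$ has a nonzero subsheaf $Y'$ which is torsion, or a bundle of slope at least $\mu_0$, then Riemann–Roch gives $\mathrm{Ext}^1_C(Y',F)\neq0$ for every bundle $F$ of slope less than $\mu_0+1$. The group $\mathrm{Ext}^1_C(Y,F)$ surjects onto this one, so $k=j+1$ works.

Otherwise $Y$ is a bundle with a semistable quotient $Y'$ of slope less than $\mu_0$. Let $q:\tilde C\to C$ be a cyclic étale cover of degree $m$, and $D$ an effective divisor of degree $e$ on $\tilde C$. The bundle $F=q_*(q^*Y'\otimes\mathcal O(D))$ is semistable, as one sees by pulling it back. It has slope $\mu(Y')+e/m$ and receives a nonzero map from $Y'$. These slopes approach $\mu_0$ from both sides, so $k=j$ works.

If $\theta=1$ and $E$ has full support, choose $Y$ of positive rank. Then $k=j$ works, using line bundles of large positive degree from below, and shifts $F[1]$ of line bundles of large negative degree from above.

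By (2.1), the probes from below force $k\ge1$, and those from above force $k\le2$. If $k=1$, then $E$ binds from below. If $k=2$, it binds from above by Serre duality. ∎

Binding from one side will only give an inequality between grades. To get equalities we use that $g_C\geq2$.

**Lemma 4.** *Let $E$ be stable of grade $\theta\in(0,1)$, and put $\mu_0=-\cot\pi\theta$. Let $G_n$ be bound states given by Lemmas 2 and 3, with $\Delta\to0$. For large $n$, both $\mathrm{Ext}^1(G_n,F)$ and $\mathrm{Ext}^1(F,G_n)$ are nonzero for every semistable bundle $F$ on $C$ with $|\mu(F)-\mu_0|<1/4$. In particular, $G_n$ binds from both sides.*

*Proof.* For large $n$ the probe $K_n$ is a vector bundle. Its slope tends to $\mu_0$ without being equal to it, so its rank tends to infinity. Once $|\mu(K_n)-\mu_0|<1/4$, Riemann–Roch gives

$$\dim\mathrm{Ext}^1_C(K_n,F),\ \ \dim\mathrm{Ext}^1_C(F,K_n)\ \ge\ \tfrac12\,\mathrm{rk}\,K_n\,\mathrm{rk}\,F.$$

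These groups inject into the corresponding groups on $X$.

On the other hand, $i^*E$ is built from finitely many shifts of line bundles. Every semistable bundle $V$ on $C$ satisfies $h^0(V)\le\mathrm{rk}\,V\cdot\max(0,\mu(V)+1)$, and duality gives a similar bound on $h^1$. So the total dimensions of $\mathrm{Ext}^*(E,F)$ and $\mathrm{Ext}^*(F,E)$ are at most a constant times $\mathrm{rk}\,F$.

The long exact sequences of the triangle relating $K_n$, $G_n$ and $E$ now give the result. ∎

It remains to account for branes which have the same grade as a D0-brane.

**Lemma 5.** *The stable objects with grade in $(0,1)$ generate $N(X)$.*

*Proof.* Let $N'$ be the subgroup they generate. It contains the class of every probe, since a point is a difference of two line bundles on $C$. We must show that it contains every stable $E$ of grade $1$ which is not a point.

If $E$ has full support, Lemmas 2 and 3 give a stable $G$ of non-integer grade whose class differs from that of $E$ by a probe. So we may assume that the support is smaller.

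We argue as in [21, Lemma 10.1], using the following fact [22, Proposition 5.4]. An object $E'$ with $\mathrm{Ext}^k(E',\mathcal O_x)=0$ for all $x$ and all $k\notin[k_0,k_1]$ is a complex of vector bundles in degrees $-k_1,\dots,-k_0$. A nonzero map between stable objects of equal grade is an isomorphism, so (2.1) has three consequences.

* A stable object of grade at least $1$ is either a point or a complex in negative degrees. Hence a sheaf with no zero-dimensional subsheaf has $\varphi^+<1$.
* A stable object of grade at most $0$ is either some $\mathcal O_x[-1]$ or a complex of bundles in degrees at least $-1$. A one-dimensional sheaf has no $\mathrm{Ext}^{\le1}$ into a bundle, so it has $\varphi^->0$.
* Our object $E$ is a complex of bundles in degrees $-2,-1$. It is generically exact, so $E=S[1]$ with $S$ a Cohen–Macaulay sheaf of dimension two, stable of grade $0$.

A general hyperplane section gives an exact sequence

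$$0\to S\to S(1)\to T\to0,$$

with $T$ nonzero and pure of dimension one. By the first two points, $T\in\mathcal P(0,1)$ and $S(1)\in\mathcal P[0,1)$.

Suppose $S(1)$ had a nonzero map to a stable object of grade $0$. Since $T$ has no such map, the restriction to $S$ would be nonzero, hence an isomorphism. The sequence would split, contradicting the purity of $S(1)$. Thus $S(1)\in\mathcal P(0,1)$, and $[S]=[S(1)]-[T]$ lies in $N'$. ∎

## 6. Recovering the periods

We now prove Theorem 1(a). Write $\psi$ for the $\tau$-grade, which is defined on all $\sigma$-stable objects.

We first match the two conditions on probes. The stable probes are $\tau$-semistable, and their directions are dense in the probe plane. By the support property, $Z_\tau$ has no kernel on this plane. For a stable bundle $F$ on $C$ and $x\in C$, the nonzero maps $F\to\mathcal O_x\to F[1]$ then give

$$\psi(F)<\psi(\mathcal O_x)<\psi(F)+1.$$

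So $Z_\tau$ and $Z$ orient the plane in the same way. Acting on $\tau$ by the group, we arrange that $Z_\tau=Z$ on probes and that $\psi(\mathcal O_x)=1$ for one point $x$. The same inequalities, applied along chains of test curves, show that $\psi=\varphi$ on all stable probes.

Next, suppose a stable object $E$ binds from below. Lemma 2 gives nonzero maps $F'\to G\to E$ between $\sigma$-stable objects, with $F'$ a probe of grade arbitrarily close to $\varphi(E)$. All three are $\tau$-semistable, so

$$\varphi(F')=\psi(F')\le\psi(G)\le\psi(E).$$

Hence $\psi(E)\ge\varphi(E)$. Binding from above gives the opposite inequality. So $\psi=\varphi$ on any stable object which binds from both sides.

Put $W=Z_\tau-Z$, which vanishes on probes. Let $E$ be stable of grade $\theta\in(0,1)$, and let $G_n$ be as in Lemma 4. For large $n$ we have $\psi(G_n)=\varphi(G_n)$, while

$$Z_\tau(G_n)=Z(G_n)+W(E).$$

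Therefore $W(E)$ lies on the real line through $Z(G_n)$. The grades of the $G_n$ tend to $\theta$ without being equal to it, so two of these lines are distinct, and $W(E)=0$. By Lemma 5, $Z_\tau=Z$.

For any $\sigma$-stable $E$, the difference $\psi(E)-\varphi(E)$ is now an even integer. To see that it vanishes, take a summand $Y[j]$ of $i^*E$ as in (5.1). Let $F$ be a stable quotient of $Y$ of minimal grade, and $F'$ a stable subsheaf of maximal grade, counting points as stable sheaves.

Then $\mathrm{Hom}(E,F[j])\ne0$. Also $\mathrm{Ext}^1_C(Y,F')$ surjects onto $\mathrm{Ext}^1_C(F',F')\ne0$, so (5.1) and Serre duality give $\mathrm{Hom}(F'[j-2],E)\ne0$. Both $\varphi(E)$ and $\psi(E)$ therefore lie in the interval

$$[\varphi(F')+j-2,\ \varphi(F)+j],$$

whose length is at most two. If they differed, $\varphi(E)$ would be an endpoint. Then $E$ would be isomorphic to $F[j]$ or $F'[j-2]$, and for these $\psi=\varphi$.

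Thus $\mathcal P(\theta)\subset\mathcal P_\tau(\theta)$ for every $\theta$. By uniqueness of HN filtrations, $\tau=\sigma$. ∎

## 7. Branes of finite mass

For Theorem 1(b), let $\tau$ be close to $\sigma$. After acting by a group element near the identity, we may assume that $W=Z_\tau-Z$ vanishes on probes and that $d(\sigma,\tau)<1/2$. For an object semistable in both, $\pi(\psi-\varphi)$ is then the principal argument of $Z_\tau/Z$. In particular it vanishes on such probes. All constants below depend only on $\sigma$ and the neighbourhood.

By Lemma 5, choose finitely many stable objects $E$, with grades in $(0,1)$, which span $N(X)_{\mathbb R}$. For each, fix two bound states as in Lemma 4, with $n$ large and with non-parallel central charges. Let $G$ be one of them.

For every large $r$, there are semistable bundles of rank $r$ on $C$ whose slopes lie strictly on either side of $-\cot\pi\varphi(G)$, within $1/r$ of it. They have mass $O(r)$, and by Lemma 4 they have the required extensions with $G$. Lemma 2, applied on both sides, gives a chain of nonzero maps

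$$F^-\to G^-\to G\to G^+\to F^+$$

between $\sigma$-stable objects of mass $O(r)$. Here the $F^\pm$ are probes of grade $\varphi(G)+O(1/r)$.

Take $r$ to be a sufficiently small fixed multiple of $M$, rounded to an integer. All five objects are then $\tau$-semistable, so $\psi(G)-\varphi(G)=O(1/M)$. Since $W(G)=W(E)$, this says that

$$\mathrm{Im}\,\frac{W(E)}{Z(G)}=O(1/M).$$

The two choices of $G$ give $W(E)=O(1/M)$, and hence $\|W\|=O(1/M)$. Bounded values of $M$ are covered by enlarging the constant. ∎

## 8. Why the periods?

Theorem 1 recovers the real plane spanned by $\mathrm{Re}\,Z$ and $\mathrm{Im}\,Z$. To finish the proof of Theorem 2, we check that this plane determines $t$.

Consider first the classical periods $e^{-w}$, with $\mathrm{Im}\,w=J$ ample. After multiplying by $e^{\mathrm{Re}\,w}$, we may take $w=iJ$.

* If $e^{-w'}=\lambda e^{-iJ}+\lambda' e^{iJ}$, the terms of degrees $0$, $1$ and $2$ give $w'=\pm iJ$. Ampleness selects $w'=w$.
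* If $v\,e^{-iJ}$ lies in the span of $e^{\pm iJ}$ for a divisor class $v$, the same terms give $v\in\mathbb CJ$ and $vJ=0$. So $v=0$.

The map from $w$ to the plane is therefore an injective immersion.

Now halve $c$, and suppose that $Z_{t'}=gZ_t$ for a sequence of pairs $t\ne t'$ in $U$, with $a'\ge a\to\infty$. The numbers $Z_t(\mathcal O_x)$ and $Z_t(\mathcal O_C)/a$ form a uniformly nondegenerate real basis of $\mathbb C$, so $\|g\|=O(a'/a)$. Since $|Z_t(\mathcal O_X)|$ is comparable to $a^3$, the ratio $a'/a$ is bounded.

Thus $t/a$ and $t'/a$ stay in a compact set. There the periods, with $\mathrm{ch}_k$ rescaled by $a^{3-k}$, converge with their derivatives to the classical ones. Maps which are $C^1$-close to an injective immersion on a neighbourhood of a compact set are injective on that set. This contradicts $t\ne t'$, and Theorem 2 follows from Theorem 1(a). ∎

It also follows that no term of (2.3) can be dropped. The corrections $\Gamma_2$, $\Gamma_3$ and $I_t$ of the physical periods all vanish on D0 and D2 charges, because $t$ is the flat coordinate. Omitting one of them gives another family of stability conditions, by section 3, with the same central charge on probes. If its spectrum at $t$ agreed with that of $\sigma_t$, the element $g$ of Theorem 1 would fix $Z_t$ on the probe plane, and would be the identity. So the spectra differ wherever the omitted term is nonzero, however large the volume.

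Some hypothesis on $\sigma$ is necessary in a theorem of this kind. At the orbifold point of the noncompact space $\mathbb C^3/\mathbb Z_3$, the only stable branes supported on the exceptional divisor are the three fractional branes and their shifts. They remain stable in a whole neighbourhood [1,23], so the analogue of Theorem 1 fails there. We do not know whether Theorem 1 holds for every $\sigma$ on a compact threefold. Our argument does not treat the Gepner point as $\sigma$, although it allows it as $\tau$.

## 9. Conclusions

The proposal of [1] computes the BPS spectrum from the periods. We have shown that, whenever (2.2) holds, the spectrum in turn determines the periods and the grading, up to $\widetilde{GL}{}^+(2,\mathbb R)$. Near large volume the correspondence between Kähler moduli and spectra is therefore one-to-one. There are no open chambers of constant spectrum, and any stability condition which selects the same branes as Π-stability must use the exact periods.

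Two refinements remain open. The constant in Theorem 1(b) depends on $\sigma$, and we have neither estimated its growth with the volume nor shown that the rate $1/M$ is optimal. Such an estimate would say how heavy a brane must be to detect an instanton of given degree. We have also used the stable objects themselves. It would be interesting to know whether their charges, or their BPS indices, already suffice.
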